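\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hmargin=1.08in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\VBP}{\mathrm{VBP}}
\newcommand{\VP}{\mathrm{VP}}

\title[Permanents of bounded clique-width]{The expressive power of permanents of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We determine which families of polynomials are permanents, hafnians
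or Hamiltonian polynomials of matrices of bounded weighted
clique-width. Flarup and Lyaudet placed these families between
arithmetic formulas and \(\VP\). We show that in characteristic zero
they are exactly \(\VP\), and that bounded linear clique-width gives
exactly algebraic branching programs. In positive characteristic
both widths give exactly formulas. Over the complex numbers,
permanents of symmetric matrices of clique-width three already give
all of \(\VP\). If polynomially many permanents may be added,
clique-width two is enough in characteristic zero. In this sense the
permanent of an ultrametric matrix is complete for \(\VP\), and the
permanent of a matrix with off-diagonal entries \(x_{\max(i,j)}\) is
equivalent to the determinant.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(\F\) is a field and \(X\) is a countable set of
indeterminates. The permanent and the Hamiltonian polynomial of a
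matrix \(A=(a_{ij})\) of order \(n\) are
\[
 \per A=\sum_{\pi\in S_n}\prod_{i=1}^n a_{i,\pi(i)},\qquad
 \ham A=\sum_{\pi\text{ an }n\text{-cycle}}\ \prod_{i=1}^n a_{i,\pi(i)}.
\]
If \(A\) is symmetric, its hafnian \(\haf A\) is the sum of
\(\prod_{ij\in M}a_{ij}\) over the perfect matchings \(M\) of the
indices. Unless we say otherwise, each entry is a constant or a
single indeterminate, as in Valiant's projections \cite{Valiant}.

Restricting the structure of \(A\) restricts the polynomials obtained.
They are measured against the classes \(\VF\subseteq\VBP\subseteq\VP\)
of families with small formulas, branching programs and circuits.
Flarup, Koiran and Lyaudet \cite{FKL} proved that permanents and
Hamiltonian polynomials of bounded treewidth give exactly \(\VF\),
and that hafnians of planar graphs give exactly \(\VBP\). Flarup and
Lyaudet \cite{FL} obtained \(\VF\) for bounded pathwidth. In the same
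paper they defined a weighted clique-width, which can be bounded on
dense matrices. For each of the three polynomials they showed that
bounded clique-width gives a class containing \(\VF\) and contained
in \(\VP\). This left open which class it is.

Theorem~\ref{thm:classes} answers the question over every field. The
class is \(\VP\) in characteristic zero and \(\VF\) in positive
characteristic. So each of the two bounds in \cite{FL} is exact, and
the characteristic decides which one.

Algorithms for bounded clique-width record how many vertices of each
label remain unmatched; see Makowsky, Rotics, Averbouch and Godlin
\cite{MRAG} and \cite{FL}. Anwar \cite{Anwar} extended polynomial-time
evaluation of the permanent to bounded rank-width. He stores the
unmatched rows and columns in a polynomial and adds edges by
differentiation. He also shows that in characteristic \(p\) the
\(p\)th powers of the variables can be discarded. We use a
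one-variable case of his calculus. Our upper bound in positive
characteristic is a combinatorial form of his truncation, extended to
hafnians and Hamiltonian cycles.

Most of this paper concerns the converse direction. Curticapean and
Marx \cite{CM} used numbers of unmatched vertices to carry values
across a cut, together with matching gadgets having negative weights.
They obtained a conditional lower bound on the exponent of the
running time as the clique-width grows. Here the width is a small
constant, and we need an identity between polynomials. We show that
a single number of unmatched vertices can index the coordinates of a
long vector. Adding vertices with suitable weights applies any
prescribed linear map to this vector, up to terms of higher order in
some auxiliary parameters. The point is to keep the exponents of
these parameters polynomial over polynomially many steps, so that
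the errors can be removed exactly.

Families complete for \(\VP\) have been obtained from homomorphism
polynomials by Durand, Mahajan, Malod, de Rugy-Altherre and Saurabh
\cite{DMMRS}, by Mahajan and Saurabh \cite{MS}, and by Dwivedi, Pago
and Seppelt \cite{DPS}. Capelli, Durand and Mengel \cite{CDM}
characterized \(\VP\) by tensor contraction. We obtain a complete
family that is a permanent, with one variable for each node of a
tree.

The results are arranged as follows. Theorem~\ref{thm:classes} is the
classification. Theorem~\ref{thm:ultrametric} writes a circuit as a
sum of permanents of clique-width two, and Theorem~\ref{thm:single}
turns this sum into one permanent. Theorem~\ref{thm:upper} contains
the upper bounds. Section~\ref{sec:applications} gives explicit
complete families and the corresponding classification for
rank-width. The proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

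We write \(A[S,T]\) for the submatrix with rows \(S\) and columns
\(T\), and \(J\) for a matrix of ones. The empty matrix has permanent
and hafnian one.

A branching program is an acyclic directed graph with a source and a
sink, whose edges have labels in \(\F\cup X\). It computes the sum,
over the paths from source to sink, of the products of the labels. A
family \((f_n)\) belongs to \(\VF\) or \(\VBP\) if it has formulas or
branching programs, respectively, of size \(n^{O(1)}\). It belongs to
\(\VP\) if its degree and its circuit size are \(n^{O(1)}\). The
determinant is complete for \(\VBP\) under projections. See
\cite{Burgisser} for these classes.

We need the depth reduction of Valiant, Skyum, Berkowitz and Rackoff
\cite{VSBR} in the following form. Suppose that the degree and the
circuit size of \(f\) are at most \(\sigma\), where \(\sigma\ge2\).
Then \(f\) has a circuit of size \(\sigma^{O(1)}\) whose gates form
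\(\F\)-linear combinations and products of two factors, with
\(O(\log\sigma)\) product gates on every path.

\subsection{}

Regard a matrix as a weighted directed graph, an absent arc having
weight zero. Following \cite{FL}, it has \emph{clique-width} at most
\(k\) if it can be built with \(k\) vertex labels by four operations.
One may create a labelled vertex with a weighted loop, take a
disjoint union, or change every label \(a\) to \(b\). For labels
\(a\ne b\) and a weight \(w\), one may also add every missing arc from
label \(a\) to label \(b\), with weight \(w\). For \emph{linear
clique-width}, one operand of each union must be a single vertex.

A tree for \(A\) is a rooted binary tree whose leaves are the indices.
We identify a node with its set of leaves. The tree is a
\emph{caterpillar} if every internal node has a leaf as a child. Its
internal nodes are then initial segments of an ordering. Two indices
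\(i,i'\in I\) are in the same \emph{class} of \(I\) if
\[
 a_{ij}=a_{i'j}\quad\text{and}\quad a_{ji}=a_{ji'}
 \qquad\text{for all }j\notin I.
\]
If \(I\) has children \(U,V\), each class of \(U\) or \(V\) lies in
one class of \(I\). An entry between \(U\) and \(V\) depends only on
its direction and on the classes of its two indices.

\begin{lemma}\label{lem:classes}
A matrix of clique-width at most \(k\) has a tree with at most \(k\)
classes at each node. A matrix with such a tree has clique-width at
most \(2k\). The same statements hold for linear clique-width and
caterpillars.
\end{lemma}

\begin{proof}
Take the tree of unions in a construction. Two vertices of an operand
that have the same label receive the same arcs to and from every
vertex outside that operand. This proves the first statement.
Conversely, build each node with one label for each class. At a
union, give the children disjoint sets of labels, add the arcs
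between each pair of classes, and merge labels according to the
classes of the parent.
\end{proof}

For \(A\) of order \(n\ge1\) we have
\begin{equation}\label{eq:double}
 \haf\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix}=\per A,\qquad
 \ham\begin{pmatrix}0&A\\J&0\end{pmatrix}=(n-1)!\,\per A.
\end{equation}
In the second identity, the arcs from \(A\) form a permutation
\(\pi\), and the arcs from \(J\) form any \(\pi'\) for which
\(\pi'\pi\) is an \(n\)-cycle. Suppose \(A\) has a tree with at most
\(k\) classes at each node. Replacing each leaf by its two copies
gives a tree for both matrices in \eqref{eq:double} with at most
\(2k\) classes. For a caterpillar, listing the two copies
consecutively gives a caterpillar with at most \(2k+1\) classes.

\subsection{}

We call a symmetric matrix \emph{ultrametric} for a tree if, for
\(i\ne j\), the entry \(a_{ij}\) depends only on the lowest common
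ancestor \(i\wedge j\). No inequalities are imposed, and the diagonal
is arbitrary. These matrices are built from matrices of order one by
the joins
\[
 A*_wB=\begin{pmatrix}A&wJ\\wJ&B\end{pmatrix}.
\]
Every node has one class, so the clique-width is at most two. With
weights zero and one they are the adjacency matrices of cographs.

For the permanent, and \(A\) of order \(n\), put
\begin{equation}\label{eq:partial}
 p_A(s)=\sum_{|S|=|T|}\per A[S,T]\,s^{\,n-|S|}.
\end{equation}
The coefficient of \(s^h\) is the total weight of the matchings of
rows to columns that leave \(h\) rows and \(h\) columns unmatched. A
\emph{unit} of weight \(u\) is the matrix \((u)\). Put \(\ell_h=h^2\)
and \(\kappa=2\).

For the hafnian, and \(A\) symmetric of even order, let the
coefficient of \(s^h\) in \(p_A\) be the total weight of the matchings
that leave \(2h\) indices unmatched. A unit of weight \(u\) is now
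\(\left(\begin{smallmatrix}0&u\\u&0\end{smallmatrix}\right)\). Put
\(\ell_h=2h(2h-1)\) and \(\kappa=4\).

In both cases \(p_A\) is monic, and \(p_A(0)\) is the permanent or the
hafnian. Define linear operators by
\[
 \theta s^h=hs^h,\qquad Ls^h=\ell_hs^{h-1}.
\]
If \(U\) is a unit of weight \(u\), then
\begin{equation}\label{eq:join}
 p_{A*_0B}=p_A\,p_B,\qquad
 p_{A*_wU}=\bigl(s+u+\kappa w\theta+w^2L\bigr)p_A .
\end{equation}
The first identity is immediate. For the second, extend a matching
counted by \(s^h\). The unit has two ends, which are a row and a
column for the permanent and two indices for the hafnian. Leaving
both unmatched gives \(s\), and matching them to each other gives
\(u\). Exactly one of them can be matched into \(A\) in \(\kappa h\)
ways, and this preserves the exponent \(h\). Both can be matched into
\(A\) in \(\ell_h\) ways. For the permanent, \eqref{eq:join} is a
special case of the merge rule in \cite[Theorem 3.1]{Anwar}.

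\section{Main results}\label{sec:results}

\subsection{}

Let \(\Phi\) be one of \(\per,\haf,\ham\). Let \(\mathcal C_\Phi\)
consist of the families \((\Phi(A_n))\) in which \(A_n\) has order
\(n^{O(1)}\), entries in \(\F\cup X\), and clique-width bounded
independently of \(n\). Define \(\mathcal L_\Phi\) in the same way
with linear clique-width.

\begin{theorem}[The classes of Flarup and Lyaudet]\label{thm:classes}
For each \(\Phi\in\{\per,\haf,\ham\}\) the following hold.
\begin{enumerate}
\item If \(\F\) has characteristic zero, then \(\mathcal C_\Phi=\VP\)
and \(\mathcal L_\Phi=\VBP\).
\item If \(\F\) has positive characteristic, then
\(\mathcal C_\Phi=\mathcal L_\Phi=\VF\).
\end{enumerate}
\end{theorem}

\subsection{}

The main step is a simulation of circuits by ultrametric matrices.
In the next two theorems \(\sigma\ge2\), and the implied constants
are absolute.

\begin{theorem}\label{thm:ultrametric}
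Let \(\F\) have characteristic zero, and let \(\Phi\) be \(\per\) or
\(\haf\). If the degree and the circuit size of \(f\in\F[X]\) are at
most \(\sigma\), then
\begin{equation}\label{eq:sum}
 f=\sum_{j=1}^M c_j\,\Phi(A_j),\qquad c_j\in\F,
\end{equation}
where the \(A_j\) have entries in \(\F\cup X\) and are ultrametric for
a common tree. Their number and their order are \(\sigma^{O(1)}\).

For the permanent, indeterminates occur only on the diagonal. If in
addition \(f\) has a branching program of size at most \(\sigma\),
the tree can be taken to be a caterpillar.
\end{theorem}

The width here cannot be lowered. A matrix of clique-width one is
diagonal, so its permanent is a monomial.

\subsection{}

A small increase in the width removes the sum.

\begin{theorem}\label{thm:single}
Let \(\F\) have characteristic zero, and suppose that the degree and
the circuit size of \(f\in\F[X]\) are at most \(\sigma\).
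\begin{enumerate}
\item We have \(f=\per A\) for a symmetric matrix \(A\) of order
\(\sigma^{O(1)}\) and clique-width \(O(1)\), with entries in
\(\F\cup X\). If \(f\) has a branching program of size at most
\(\sigma\), one can take \(A\) of linear clique-width \(O(1)\).
\item If \(\F\) contains all roots of unity, there is such a matrix of
clique-width at most three, with a tree on which
\(\rk A[I,I^c]\le1\) at every node.
\end{enumerate}
\end{theorem}

We do not know whether a single permanent of clique-width two is
always sufficient.

\subsection{}

The circuit bound in the following theorem is due to Flarup and
Lyaudet \cite{FL}. We include it because all three bounds come from
one formula.

\begin{theorem}\label{thm:upper}
Fix \(k\), and let \(A\) have order \(n\) and clique-width at most
\(k\). Let \(\Phi\in\{\per,\haf,\ham\}\).
\begin{enumerate}
\item The polynomial \(\Phi(A)\) has a circuit of size polynomial in
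\(n\). If the linear clique-width is at most \(k\), it has a branching
program of size polynomial in \(n\).
\item In characteristic \(p>0\), it has a formula of size
\(O_{p,k}\bigl(n^{O(k^2\log p)}\bigr)\).
\end{enumerate}
\end{theorem}

\section{Applications to structured matrices}\label{sec:applications}

\subsection{}

Start with the complete binary tree of depth \(\lceil\log_2n\rceil\).
Above each of its nodes, including the root, insert a path of \(n\)
new nodes, and give each new node a new leaf as its second child.
The resulting tree has \(O(n^2)\) nodes. Take an indeterminate
\(x_v\) for each node \(v\), and put
\[
 U_n=\per\,(x_{i\wedge j})_{i,j},
\]
where \(i,j\) run over the leaves and \(i\wedge i=i\). Also put
\[
 V_n=\per\begin{pmatrix}
 y_1&x_2&x_3&\cdots&x_n\\
 x_2&y_2&x_3&\cdots&x_n\\
 x_3&x_3&y_3&\cdots&x_n\\
 \vdots&\vdots&\vdots&\ddots&\vdots\\
 x_n&x_n&x_n&\cdots&y_n
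 \end{pmatrix}.
\]
We say that \((f_n)\) reduces to \((g_n)\) by \emph{sums of
projections} if \(f_n\) is a linear combination of \(n^{O(1)}\)
projections of some \(g_m\) with \(m=n^{O(1)}\).

\begin{corollary}\label{cor:complete}
In characteristic zero, \((U_n)\) is complete for \(\VP\) and
\((V_n)\) is complete for \(\VBP\) under sums of projections. In
particular, \((V_n)\) and the determinant reduce to each other.
\end{corollary}

Both families have integer coefficients, so they can be compared over
different fields.

\begin{corollary}\label{cor:fields}
Over a field of positive characteristic, \((U_n)\) and \((V_n)\)
belong to \(\VF\). In characteristic zero, \((U_n)\in\VF\) if and only
if \(\VF=\VP\), and \((V_n)\in\VF\) if and only if \(\VF=\VBP\). In
characteristic zero neither family has circuits of polynomial size
and constant depth.
\end{corollary}

\subsection{}

The rank-width of \(A\) is the least \(k\) for which some tree has
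\(\rk A[I,I^c]+\rk A[I^c,I]\le k\) at every node. We take ranks over
\(\F(X)\). Anwar's formulas \cite{Anwar} allow the classification to
be extended to this parameter.

\begin{corollary}\label{cor:rank}
Let \(\F\) be infinite. The permanents of matrices of polynomial order
and bounded rank-width, with entries in \(\F\cup X\), form exactly the
class \(\VP\) in characteristic zero and exactly the class \(\VF\) in
positive characteristic.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:classes}}

We deduce the theorem from Theorems~\ref{thm:single}
and~\ref{thm:upper}. The latter gives \(\mathcal C_\Phi\subseteq\VP\)
and \(\mathcal L_\Phi\subseteq\VBP\). In positive characteristic it
gives \(\mathcal L_\Phi\subseteq\mathcal C_\Phi\subseteq\VF\).

In characteristic zero, Theorem~\ref{thm:single}(1) gives the reverse
inclusions for the permanent. The first identity in \eqref{eq:double}
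and Lemma~\ref{lem:classes} transfer them to the hafnian. For the
Hamiltonian polynomial, let \(A\) have order \(n\) and apply the
second identity to \(A\oplus(1/n!)\).

Over any field, a family in \(\VF\) is the permanent, the hafnian and
the Hamiltonian polynomial of suitable matrices of polynomial order
and bounded pathwidth \cite[Section 3]{FL}. Given a path decomposition
of width \(k\), order the indices by their first bag. At most \(k+1\)
indices of an initial segment have a neighbor outside it, and the
others lie in one class. Lemma~\ref{lem:classes} now gives
\(\VF\subseteq\mathcal L_\Phi\).
\qed

\subsection{Proof of Theorem~\ref{thm:ultrametric}}

We may assume \(f\ne0\). The proof is the same for the permanent and
the hafnian. It uses \eqref{eq:join} and the fact that
\(\ell_1<\ell_2<\cdots\) are positive integers.

A \emph{program} is a rooted tree that computes a polynomial in \(s\)
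at each node. A leaf computes \(1\). A node with two children
multiplies their polynomials. A node with one child applies a linear
operator. The size is the number of nodes, and the output is the
polynomial at the root. By \eqref{eq:join}, a program whose operators
all have the form \(s+u+\kappa w\theta+w^2L\) outputs \(p_A\) for an
ultrametric matrix \(A\).

We first compute \(f\) with a more convenient set of operators. We
then replace these operators in three steps, and finally interpolate.
Each replacement changes a node with one child into a chain of such
nodes, so the arrangement of the product nodes is preserved.

\subsubsection{Simulating the circuit}

Call an operator \emph{basic} if it is multiplication by \(s+a\) with
\(a\in\{1\}\cup X\), the operator \(1+L\), or a diagonal operator
\(s^h\mapsto c_hs^h\) with all \(c_h\in\F\).

\begin{lemma}\label{lem:basic}
There is a program of size \(\sigma^{O(1)}\) with basic operators
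whose output is \(f\). It has \(O(\log\sigma)\) product nodes on each
path from the root. If \(f\) has a branching program of size at most
\(\sigma\), no product nodes are needed.
\end{lemma}

\begin{proof}
Put \(z=s^2\), and represent a vector \(v\in\F[X]^m\) by
\(v(z)=\sum_{i<m}v_iz^i\). We first apply constant matrices to \(v\).

Fix \(i\) and \(c\in\F\). Multiply by \(s+1\). Then apply the diagonal
operator that keeps the even powers of \(s\), multiplies
\(s^{2i+1}\) by \(c\), and removes the other odd powers. The result is
\(v(z)+cv_is^{2i+1}\). Multiplying again by \(s+1\) and removing all
odd powers gives
\[
 v(z)+cv_iz^{i+1}.
\]
For \(i\ge1\), use \(1+L\) in place of both multiplications, and let
the first diagonal operator retain \(s^{2i-1}\) with the factor
\(c/(\ell_{2i}\ell_{2i-1})\). This gives \(v(z)+cv_iz^{i-1}\).

Thus four basic operators add a multiple of one coordinate to an
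adjacent coordinate. Three such additions and a sign change exchange
two adjacent coordinates. Hence any elementary row operation takes
\(O(m)\) basic operators. By Gaussian elimination, a square matrix
over \(\F\) is a product of \(O(m^2)\) elementary matrices and one
diagonal matrix. So every \(\F\)-linear map on vectors of length at
most \(m\) takes \(O(m^3)\) basic operators.

Next let \(x\in X\). A linear map changes \(v(z)\) to \(v(z^2)\).
Multiply by \(s+x\) and by \(s+1\), and remove the odd powers of
\(s\). This gives \((x+z)v(z^2)\), which represents
\[
 (xv_0,\ v_0,\ xv_1,\ v_1,\ \ldots).
\]
Another linear map now performs any update \(v_j\leftarrow v_j+xv_i\)
of the original vector. The total cost is \(O(m^3)\).

For a branching program, use one coordinate for each vertex, with the
source at position zero. Start from the polynomial \(1\), and perform
the update for each edge in a topological order of the tails. A last
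linear map moves the coordinate of the sink to position zero and
removes the others.

For a circuit, first apply the depth reduction stated in
Section~\ref{sec:preliminaries}. The level of a product gate is the
largest number of product gates on a path ending at it. Let
\(v^{(t)}\) list the constant \(1\), the variables, and the values of
the product gates of level at most \(t\). Pad these vectors with zeros
to a common length \(m=\sigma^{O(1)}\). The vector \(v^{(0)}\) is
obtained from \(1\) by updates as above. Every entry of \(v^{(t+1)}\)
is an \(\F\)-linear combination of the products
\(v^{(t)}_iv^{(t)}_j\), and
\[
 v^{(t)}(z)\,v^{(t)}(z^m)=\sum_{i,j<m}v^{(t)}_iv^{(t)}_jz^{i+mj}.
\]
So two copies of the program for \(v^{(t)}\), one product and two
linear maps give a program for \(v^{(t+1)}\). The sizes satisfy
\(\sigma_{t+1}\le2\sigma_t+O(m^6)\). After \(O(\log\sigma)\) levels,
\(f\) is a linear combination of the entries, and the size is
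\(\sigma^{O(1)}\).
\end{proof}

Fix this program. Let \(d\) be the number of its multiplications by
factors \(s+a\), and let \(d_v\) be the number at or below the node
\(v\). The polynomial at \(v\) has degree at most \(d_v\) in \(s\).
Put \(q=d+1\).

\subsubsection{Replacing the diagonal operators}

Let \(D=L^qs^q\), the operator that first multiplies by \(s^q\) and
then applies \(L^q\). We have
\[
 Ds^h=\mu_hs^h,\qquad \mu_h=\ell_{h+1}\cdots\ell_{h+q}.
\]
The \(\mu_h\) are distinct and nonzero in \(\F\). Let \(\delta\) be a
new indeterminate. For a diagonal operator with entries \(c_h\), and
for \(0\le h\le d\), put
\[
 b_h=c_h\prod_{\substack{0\le i\le d\\i\ne h}}
          \Bigl(1-\frac{\mu_h}{\mu_i}\Bigr)^{-1},
 \qquad \gamma_h=\frac{\delta b_h-1}{\mu_h}.
\]
Then \(1+\gamma_h\mu_h=\delta b_h\), while
\(1+\gamma_i\mu_h\equiv1-\mu_h/\mu_i\pmod\delta\). Therefore
\[
 \prod_{i=0}^d(1+\gamma_iD)\,s^h\equiv\delta c_hs^h\pmod{\delta^2}
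 \qquad(0\le h\le d).
\]
Replace each diagonal node by these \(d+1\) operators. We call the
result the second program. Its operators \(1+\gamma D\) do not
increase the degree, so the bounds \(d_v\) still hold. If there were
\(r\) diagonal nodes, its output \(P_2\) satisfies
\begin{equation}\label{eq:second}
 P_2\equiv\delta^rf\pmod{\delta^{r+1}}.
\end{equation}

\subsubsection{Reduction to linear factors}

Let \(\K=\F(\zeta)\), where \(\zeta\) is a primitive root of unity of
order \(q(q+1)\). We will obtain a sum of \(q\)th powers as the first
nonconstant term of a product of linear factors. This use of roots of
unity goes back to Shpilka \cite{Shpilka}; see also Kumar
\cite{Kumar}.

Let \(\xi\in\K\) have order \(q+1\). For \(\gamma\in\F[\delta]\), put
\[
 a_j=\xi^j\Bigl(1+\frac{\xi^j\gamma}{q(q+1)}\Bigr)\qquad(0\le j\le q).
\]
Expand \(a_j^q\) by the binomial theorem and use \(\xi^{jq}=\xi^{-j}\).
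On summing over \(j\), only the term linear in \(\gamma\) survives.
Hence
\begin{equation}\label{eq:waring}
 \sum_{j=0}^qa_j^q=\gamma.
\end{equation}

Give the root of the second program depth one, and give the children
of a node of depth \(t\) depth \(t+1\). Let \(\varepsilon\) be another
indeterminate. At a node of depth \(t\), replace \(1+\gamma D\) by
\begin{equation}\label{eq:gadget}
 \prod_{j=0}^q\bigl(1-a_j^q\varepsilon^{-qt}L^q\bigr)
 \circ\bigl(1-\varepsilon^{qt}s^q\bigr),
\end{equation}
where the multiplication on the right acts first. This gives the third
program. The operator \eqref{eq:gadget} creates unwanted terms of high
degree, and later nodes multiply them by negative powers of
\(\varepsilon\). The dependence on the depth keeps these terms
divisible by \(\varepsilon\).

\begin{lemma}\label{lem:errors}
Let \(v\) be a node of depth \(t\) in the second program. Let \(P_v\)
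be its polynomial, and let \(\widetilde P_v\) be the corresponding
polynomial of the third program. Then there is a finite expansion
\begin{equation}\label{eq:invariant}
 \widetilde P_v=\sum_{j\ge0}\varepsilon^{jqt}g_j,\qquad
 g_j\in\K[X,\delta,\varepsilon,s],\quad \deg_sg_j\le jq+d_v,
\end{equation}
and \(\widetilde P_v\equiv P_v\pmod\varepsilon\).
\end{lemma}

\begin{proof}
We argue from the leaves upward. The claim is clear at a leaf. An
expansion for depth \(t+1\) is also one for depth \(t\).
Multiplication by \(s+a\) increases both the degrees and \(d_v\) by
one. The operator \(1+L\) does not increase degrees. At a product
node, the indices \(j\) add and so do the bounds \(d_v\). These three
operations also preserve the congruence.

It remains to consider \eqref{eq:gadget}. The child has a polynomial
\(\sum_j\varepsilon^{jq(t+1)}g_j\) with \(\deg_sg_j\le jq+d_v\). Write
the product over \(j\) in \eqref{eq:gadget} as
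\(\sum_me_m\varepsilon^{-mqt}L^{mq}\), where \(e_m\in\K[\delta]\). We
have \(e_0=1\), and \(e_1=-\gamma\) by \eqref{eq:waring}. Then
\(\widetilde P_v\) is the sum of the terms
\[
 (-1)^ie_m\,\varepsilon^{\,j'qt+jq}\,L^{mq}\bigl(s^{iq}g_j\bigr),
 \qquad i\in\{0,1\},\quad j'=j+i-m .
\]
Such a term has degree at most \(j'q+d_v\). Since \(d_v<q\), it is
zero if \(j'<0\). Grouping the other terms by \(j'\) gives
\eqref{eq:invariant}.

Modulo \(\varepsilon\), only the terms with \(j=j'=0\) remain. They
have \(i=m=0\) or \(i=m=1\), and their sum is
\(g_0+\gamma L^qs^qg_0=(1+\gamma D)g_0\). By induction, \(g_0\) is
congruent to the polynomial of the child in the second program. This
proves the congruence at \(v\).
\end{proof}

In particular, the output \(P_3\) of the third program satisfies
\begin{equation}\label{eq:third}
 P_3\equiv P_2\pmod\varepsilon .
\end{equation}
Use \(1-y^q=\prod_{\rho^q=1}(1-\rho y)\) to split \eqref{eq:gadget}
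into \(q(q+2)\) linear factors, and omit any factor equal to the
identity. Put \(R=\K[\delta,\varepsilon,\varepsilon^{-1}]\). Each
operator of the third program is now of one of the forms
\[
 s+a\ \ (a\in\{1\}\cup X),\qquad
 1+as\ \ (a\text{ invertible in }R),\qquad
 1+aL\ \ (0\ne a\in R).
\]

\subsubsection{The matrix}

Let \(\eta\) be a third indeterminate. Replace the three kinds of
operator by joins with a unit, taking respectively
\[
 (w,u)=(0,a),\qquad (w,u)=(0,a^{-1}),\qquad
 (w,u)=(a\eta^{-1},a\eta^{-2}).
\]
By \eqref{eq:join}, these joins act as
\[
 s+a,\qquad a^{-1}(1+as),\qquad
 \eta^{-2}\bigl(a(1+aL)+\eta\kappa a\theta+\eta^2s\bigr).
\]
Replace each leaf by the empty matrix and each product by a join of
weight zero. We obtain an ultrametric matrix \(A\) of order
\(\sigma^{O(1)}\), with entries in \(X\cup R[\eta^{-1}]\). If there
are \(r'\) joins of the third kind, then \(\eta^{2r'}p_A\) is a
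polynomial in \(\eta\), and
\begin{equation}\label{eq:fourth}
 \eta^{2r'}p_A\equiv\lambda P_3\pmod\eta
\end{equation}
for some nonzero \(\lambda\in R\).

Set \(s=0\), and regard \(\Phi(A)\) as a Laurent polynomial in
\(\eta,\varepsilon,\delta\) with coefficients in \(\K[X]\). Take its
lowest coefficient in \(\eta\), then the lowest coefficient of this in
\(\varepsilon\), and then the lowest in \(\delta\). Each of these
operations is multiplicative. By \eqref{eq:fourth}, \eqref{eq:third}
and \eqref{eq:second}, the result is \(cf\) for some nonzero
\(c\in\K\).

\subsubsection{Interpolation}

We remove the parameters by interpolation, as in Bini \cite{Bini}.
Write each constant of \(\K\) occurring in \(A\) as a polynomial in
\(\zeta\) over \(\F\) of degree less than \(q(q+1)\). Replace \(\zeta\)
by an indeterminate \(y\), using the same expression for equal
entries, and call the resulting matrix \(\widehat A\).

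The depths in the second program and the order of \(A\) are
\(\sigma^{O(1)}\). Hence all exponents of
\(y,\delta,\varepsilon,\eta\) in \(\Phi(\widehat A)\) have absolute
value at most some \(e=\sigma^{O(1)}\). Let \(A_1,\ldots,A_M\) be the
specializations of \(\widehat A\) at the points of
\(\{1,\ldots,2e+1\}^4\). They have entries in \(\F\cup X\) and are
ultrametric for the same tree. Every coefficient of
\(\Phi(\widehat A)\) with respect to the four parameters is a rational
linear combination of the \(\Phi(A_j)\). Putting \(y=\zeta\), we see
that \(f\) is in their \(\K\)-span. Since \(f\) and the \(\Phi(A_j)\)
lie in \(\F[X]\), it is in their \(\F\)-span. This proves
\eqref{eq:sum}.

Elements of \(X\) occur only as weights of units. For the permanent
these are diagonal entries. If there are no product nodes, the indices
are joined one at a time, and the tree is a caterpillar.
\qed

\subsection{Proof of Theorem~\ref{thm:single}}

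Consider matrices with a specified set of \emph{active} indices. For
such a matrix, restrict the sum \eqref{eq:partial} to the matchings
whose unmatched rows and columns are all active. We continue to write
\(p_A\). It is still true that \(p_A(0)=\per A\), and that \(p_A\) is
multiplicative over direct sums.

Form \(A\triangleright B\) from \(A\oplus B\) by putting ones, in both
directions, between the active indices of \(A\) and those of \(B\).
Only the active indices of \(B\) remain active. Then
\begin{equation}\label{eq:attach}
 p_{A\triangleright B}=p_A(L)\,p_B .
\end{equation}
Indeed, suppose that matchings in \(A\) and \(B\) leave \(h\) and
\(h'\) rows unmatched. The \(h\) rows and \(h\) columns left in \(A\)
must all be matched into \(B\). The number of ways is
\(\bigl(h'(h'-1)\cdots(h'-h+1)\bigr)^2\), which is the coefficient in
\(L^hs^{h'}\).

\subsubsection{Adding permanents}

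Take \eqref{eq:sum} for the permanent, and let the common order of the
\(A_j\) be \(N-2\). Suppose we have a symmetric constant matrix \(G\),
with active indices, such that
\begin{equation}\label{eq:switch}
 p_G=s^N+b,\qquad b\ne0.
\end{equation}
Put \(\nu=(N!)^2\) and
\[
 B_j=A_j\oplus\bigl(c_jb^{-1}\nu^{1-M}\bigr),
\]
with all indices active. The matrix \(B_j\) is ultrametric, and its
tree is a caterpillar if that of \(A_j\) is. Since \(p_{B_j}\) is monic
of degree \(N-1\), equation \eqref{eq:attach} gives
\[
 p_{B_j\triangleright G}\equiv b\per B_j+\nu s\pmod{s^2}.
\]
Let \(Z\) be the zero matrix of order one with its index active, so
that \(p_Z=s\). For any polynomial \(g=g_0+g_1s+\cdots\) we have
\(g(L)s=g_1+g_0s\). Thus
\(C_j=(B_j\triangleright G)\triangleright Z\) has polynomial
\(\nu+(b\per B_j)s\). Put
\[
 A=(C_1\oplus\cdots\oplus C_M)\triangleright Z .
\]
This matrix is symmetric, and
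\[
 \per A=[s^1]\prod_{j=1}^M\bigl(\nu+(b\per B_j)s\bigr)
       =b\nu^{M-1}\sum_{j=1}^M\per B_j=f .
\]

\subsubsection{Fields containing the roots of unity}

Let \(G\) be diagonal with entries \(-\rho\), where \(\rho^N=1\), and
let all its indices be active. Then \(p_G=s^N-1\).

Use label \(1\) for active indices and label \(3\) for inactive ones.
The matrices \(B_j,G,Z\) can be built with labels \(1,2\), ending with
all labels equal to \(1\). To perform \(\triangleright\), change \(1\)
to \(2\) in the second operand and take the union. Add the arcs
between labels \(1\) and \(2\), and then change \(1\) to \(3\) and
\(2\) to \(1\). So \(A\) has clique-width at most three. At each node
\(I\) of this construction, the active indices have equal rows in
\(A[I,I^c]\) and the inactive indices have zero rows. This proves
part~(2).

\subsubsection{Arbitrary fields of characteristic zero}

We build \(G\) as a chain of equality gadgets; compare
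\cite{Valiant,CM}. Put
\[
 H=\begin{pmatrix}0&1&0\\1&-3&0\\0&0&1\end{pmatrix}.
\]
With all indices active, its polynomial is
\((s^2-s+1)(s+1)=s^3+1\).

For \(1\le i\le N\), take a block consisting of a copy \(H_i\) of
\(H\) and three further indices \(\alpha_i,\beta_i,z_i\). Put ones in
both directions between these three indices and the indices of
\(H_i\). For \(i<N\), put ones in both directions between \(\beta_i\)
and \(\alpha_{i+1}\). Put ones on the diagonal at \(\alpha_1\) and
\(\beta_N\). All other entries are zero, and only the \(z_i\) are
active in \(G\).

A matching counted by \(p_G\) covers \(H_i\). It therefore matches
into \(H_i\) the same number \(h\) of rows and of columns from
\(\{\alpha_i,\beta_i,z_i\}\). Once these rows and columns are
specified, the total weight of the edges meeting \(H_i\) is
\((h!)^2[s^h](s^3+1)\). This is \(1\) for \(h=0\), zero for \(h=1,2\),
and \(36\) for \(h=3\). So we may assume that each \(H_i\) uses all
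three indices or none.

If \(H_i\) does not use \(\beta_i\), where \(i<N\), then \(\beta_i\)
must form a two-cycle with \(\alpha_{i+1}\). The same holds with
\(\beta_i\) and \(\alpha_{i+1}\) exchanged. Hence either every \(H_i\)
uses its three indices or none does. In the second case the loops
cover \(\alpha_1,\beta_N\), and all the \(z_i\) are unmatched. Thus
\(p_G=s^N+36^N\), as required in \eqref{eq:switch}.

Order the indices of \(A\) as follows. For \(j=1,\ldots,M\), list
\(B_j\), then the blocks of its copy of \(G\), and then its copy of
\(Z\). Put the final copy of \(Z\) last. If the \(B_j\) have
caterpillars, use their orderings. An initial segment then splits into
at most eleven sets, each contained in one class. Four of them are the
indices of the current \(B_j\), the \(z_i\) in completed blocks of the
current \(G\), the earlier copies of \(Z\), and the remaining indices
with no neighbor outside the segment. The others are single indices,
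namely the last completed \(\beta_i\) and at most six indices of the
current block.

For general \(B_j\), attach its whole tree at its place in this order.
Every node inside that tree has one class, and the other internal
nodes are initial segments to which the same count applies.
Lemma~\ref{lem:classes} proves part~(1) in both cases.
\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

We will use the following form of the balancing argument of Brent
\cite{Brent}.

\begin{lemma}\label{lem:balance}
Consider a tree with \(m\) vertices and maximum degree at most three.
Suppose each edge has at most \(Q\) states, where \(Q\ge2\). For each
vertex and each choice of states on its edges, let a polynomial of
formula size at most \(C\) be given. The sum, over all choices of
states, of the product of these polynomials has a formula of size
\(Cm^{O(\log Q)}\).
\end{lemma}

\begin{proof}
If \(m\ge2\), some edge separates the tree into two parts with at most
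\(3m/4\) vertices each. For a fixed state of this edge, the sum is a
product of two sums of the same kind. The largest formula size
\(S(m)\) therefore satisfies
\(S(m)\le2Q\,S(\lfloor3m/4\rfloor)+2Q\), with \(S(1)\le C\).
\end{proof}

By \eqref{eq:double} it is enough to treat \(\haf\) and \(\ham\). We
may assume \(n\ge2\). Take the tree given by Lemma~\ref{lem:classes}.
A \emph{solution} is a perfect matching in the first case and a
directed Hamiltonian cycle in the second.

Let \(I\) be a node other than the root. For the hafnian, a
\emph{partial solution} on \(I\) is a matching in \(I\). Its
\emph{pieces} are the unmatched indices, and the \emph{kind} of a
piece is its class. For the Hamiltonian polynomial, a partial solution
is a set of disjoint directed paths covering \(I\), with single
indices allowed. Its pieces are the paths, and the kind of a path is
the ordered pair of classes of its first and last indices. In both
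cases the \emph{type} records the number of pieces of each kind. The
edges of a solution that lie inside \(I\) form a partial solution. At
the root we take the solutions themselves and give them all one type.
A leaf has one partial solution, of weight one.

Let \(I\) have children \(U,V\), with partial solutions of types
\(\alpha,\beta\). Let \(t_I(\alpha,\beta;\tau)\) be the total weight
of the sets of edges between \(U\) and \(V\) that extend them to a
partial solution of type \(\tau\) on \(I\). This depends only on the
types. Indeed, a bijection of pieces that preserves kinds also
preserves the possible sets of edges, their weights and the resulting
type. By induction on the tree,
\begin{equation}\label{eq:types}
 \Phi(A)=\sum_{(\tau_I)}\ \prod_{I\text{ with children }U,V}
                 t_I(\tau_U,\tau_V;\tau_I),
\end{equation}
where the term indexed by \((\tau_I)\) is the total weight of the
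solutions having type \(\tau_I\) at every node \(I\).

There are at most \((n+1)^{k^2}\) types at a node. Each \(t_I\) is a
polynomial with integer coefficients in at most \(2k^2\) entries of
\(A\). Its degree is at most the number of pieces in \(\alpha\) and
\(\beta\), so it has polynomially many monomials. Evaluating
\eqref{eq:types} from the leaves upward gives a circuit of polynomial
size. For a caterpillar, \eqref{eq:types} is a product of \(n-1\)
matrices with these polynomials as entries. This gives a branching
program and proves part~(1).

Now let the characteristic be \(p>0\). Call a type \emph{small} if it
has fewer than \(p\) pieces of each kind. We claim that
\eqref{eq:types} is unchanged when only small types are allowed. For
the permanent this corresponds to \cite[Theorem 3.2]{Anwar}.

Impose the restriction at one node at a time, with children before
parents. Suppose that \(I\) is next. Fix a partial solution on \(I\)
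that is not small, and choose \(p\) of its pieces of the same kind.
In a solution with exactly these edges inside \(I\), every chosen
piece is joined only to indices outside \(I\). Permute the chosen
pieces cyclically, giving each the outside neighbors of the next one.
The result is again a solution. It has the same weight, because the
pieces have the same kind. Distinct pieces have distinct partners in a
matching and distinct predecessors on a cycle, so every orbit has
\(p\) elements.

This action changes only edges between \(I\) and its complement. Each
node treated earlier is contained in \(I\) or disjoint from it, so its
type is preserved. Hence the solutions removed at this step have total
weight zero. This proves the claim.

There are at most \(p^{k^2}\) small types at a node. For small
\(\alpha,\beta\), the polynomial \(t_I\) has degree at most \(2pk^2\),
and so has a formula of size \(O_{p,k}(1)\). Lemma~\ref{lem:balance}
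proves part~(2).
\qed

\subsection{Proofs of Corollaries~\ref{cor:complete} and~\ref{cor:fields}}

The matrices defining \(U_n\) have clique-width at most two, and those
defining \(V_n\) have linear clique-width at most two.
Theorem~\ref{thm:upper} gives \((U_n)\in\VP\) and \((V_n)\in\VBP\). In
positive characteristic it places both families in \(\VF\).

Assume now that the characteristic is zero. If a matrix of order \(n\)
is ultrametric for a caterpillar, its permanent is a projection of
\(V_n\). So Theorem~\ref{thm:ultrametric} proves that \((V_n)\) is
complete.

For a circuit, the matrices \(A_j\) in \eqref{eq:sum} are built by
chains of joins with single indices and by direct sums. By
Lemma~\ref{lem:basic}, the direct sums coming from product nodes are
nested to a depth \(r=O(\log\sigma)\). Choose \(n=\sigma^{O(1)}\) at
least \(2^r\) and at least the order of \(A_j\). Working down from the
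root, place these direct sums at the nodes of the complete binary tree
and the chains on the inserted paths. This exhibits \(A_j\) as a
principal submatrix of a specialization of the matrix defining
\(U_n\). If \(m\) leaves are unused, give all of them the diagonal
entry \(t\). The coefficient of \(t^m\) in the permanent is
\(\per A_j\). It is a linear combination of the values at
\(t=0,\ldots,m\), which are projections of \(U_n\). Hence \((U_n)\) is
complete.

Sums of projections preserve polynomial formula size. This gives the
two equivalences in Corollary~\ref{cor:fields}. They also preserve the
existence of circuits of polynomial size and constant depth. Limaye,
Srinivasan and Tavenas \cite{LST} proved that iterated matrix
multiplication, which belongs to \(\VBP\), has no such circuits in
characteristic zero. The last assertion follows.
\qed

\subsection{Proof of Corollary~\ref{cor:rank}}

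At a node with \(k\) classes, both cut blocks have rank at most \(k\).
So Theorem~\ref{thm:classes} shows that every family in the stated
class occurs.

Conversely, let \(A\) have order \(n\) and rank-width at most \(k\).
Apply \cite[Theorems 3.1 and 3.2]{Anwar} over \(\F(X)\). They express
\(\per A\) as a sum of the kind in Lemma~\ref{lem:balance}, on a tree
with fewer than \(2n\) vertices. An edge has \(n^{O_k(1)}\) states in
characteristic zero and at most \(p^k\) states in characteristic
\(p\). The factors at a vertex are polynomials in \(O_k(1)\)
parameters, of degree \(O(n)\) and \(O_{p,k}(1)\), respectively.

To describe these parameters, choose a basis \(R_I\) among the columns
of \(A[I,I^c]\) and a basis \(C_I\) among the columns of
\(A[I^c,I]^{\mathsf T}\). At a leaf the parameters are entries of
\(A\). At a node \(I\) with children \(U,V\), they are the entries of
the matrices \(B,S,T\) determined by
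\[
 A[U,V]=R_UBC_V^{\mathsf T},\qquad R_US=R_I[U,:],\qquad C_UT=C_I[U,:],
\]
and by the same equations with \(U,V\) exchanged. Restrict these
equations to nonsingular square submatrices of the bases and use
Cramer's rule. Each parameter is then a quotient of two polynomials of
bounded degree in boundedly many entries of \(A\).

Clear the denominators at each vertex. We obtain \(\per A=P/Q\), where
\(P,Q\) have polynomial degree and circuits of polynomial size. In
positive characteristic they have formulas of polynomial size, by
Lemma~\ref{lem:balance}.

We remove the division by Strassen's method \cite{Strassen}. Since
\(\F\) is infinite, we may translate the variables and rescale so that
\(Q(0)=1\). Then \(\per A\) is the part of degree at most \(n\) in
\(P\sum_{i=0}^n(1-Q)^i\). Multiplying all variables by a scalar and
interpolating extracts this part as a linear combination of
polynomially many copies. This preserves both polynomial circuit size
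and polynomial formula size.
\qed

\end{document}
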